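# Prime skew power series rings and induced primes in Iwasawa algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer Letzter's question on skew power series rings affirmatively: a $(\sigma,\delta)$-prime coefficient ring gives a $\sigma$-prime skew power series ring. This proves the semiprime form of a conjecture of Jones and Woods. It also extends their primeness theorems to every inner $\sigma$-derivation defined by a $\sigma$-fixed element, in any characteristic. We show that the prime form of the conjecture is false, in characteristic $p$ and in characteristic $0$. Finally, for a closed normal subgroup $H$ of a compact $p$-adic analytic group $G$, we prove that all $G$-prime ideals of $kH$ generate prime ideals of $kG$ if and only if $G/H$ has no nontrivial finite normal subgroup.

## 1. Introduction

### 1.1 Setting

A *filtration* on a ring $R$ is a function $w:R\to\mathbb Z\cup\{\infty\}$ such that $w(a-b)\ge\min(w(a),w(b))$, $w(ab)\ge w(a)+w(b)$, $w(1)=0$ and $w^{-1}(\infty)=\{0\}$. An additive map $f$ has *degree $\ge j$* if $w(f(a))\ge w(a)+j$ for all $a$.

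A *standard* filtered artinian ring is a ring $M_s(F)$, where $F$ is a complete discretely valued division ring, filtered by the minimum valuation of the entries. Its graded ring is noetherian.

Let $R$ be complete for $w$, with $\operatorname{gr}_wR$ left noetherian. Let $\sigma$ be an automorphism of $R$ and $\delta$ a left $\sigma$-derivation. We consider two situations. In both, $xr=\sigma(r)x+\delta(r)$ for $r\in R$.

**(I) The Jones–Woods setting** [JW2]. Here $\sigma\delta=\delta\sigma$ and the pair is *quasi-compatible*: there are $B\in\mathbb Z$ and $e\ge1$ such that all $\sigma^i\delta^j$ ($i\in\mathbb Z$, $j\ge0$) have degree $\ge B$, and $\delta^e$ has degree $\ge1$. The ring $S=R^+[[x;\sigma,\delta]]$ consists of the series $\sum r_nx^n$ with $w(r_n)$ bounded below. If $w\ge0$, it is the full ring $R[[x;\sigma,\delta]]$. We extend $\sigma$ to $S$ coefficientwise.

**(II) Letzter's setting** [L]. Here $w$ is the $\mathfrak i$-adic filtration for an ideal $\mathfrak i$, $\operatorname{gr}R$ is noetherian, $\sigma(\mathfrak i)=\mathfrak i$, $\delta(R)\subseteq\mathfrak i$ and $\delta(\mathfrak i)\subseteq\mathfrak i^2$. We put $S=R[[x;\sigma,\delta]]$ and suppose given an extension of $\sigma$ to an automorphism of $S$. The maps $\sigma$ and $\delta$ need not commute.

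A *$\sigma$-ideal* is an ideal $I$ with $\sigma(I)=I$. It is a *$(\sigma,\delta)$-ideal* if also $\delta(I)\subseteq I$. A nonzero ring is *$\sigma$-prime*, respectively *$(\sigma,\delta)$-prime*, if any two nonzero ideals of the corresponding kind have nonzero product.

### 1.2 Previous results

Letzter [L, 3.19] asked whether, in setting (II), $S$ is $\sigma$-prime when $R$ is $(\sigma,\delta)$-prime. Jones and Woods made two conjectures:

* $R[[x;\sigma,\delta]]$ is prime if $R$ is prime noetherian, $w\ge0$, and $\sigma-1$ and $\delta$ have positive degree [JW1, Introduction].
* In setting (I), $Q^+[[x;\sigma,\delta]]$ is "(semi)prime" for every standard filtered artinian $\mathbb Z_p$-algebra $Q$ [JW3, Conjecture 1.1].

The strongest results I know towards these questions assume that
$$\delta(r)=tr-\sigma(r)t\quad\text{for all }r,\qquad \sigma(t)=t. \tag{1}$$

* Suppose $Q$ is standard of characteristic $p$, and $\sigma^{p^m}-1$ and $\delta^{p^m}$ have positive degree for some $m$. Then $Q^+[[x;\sigma,\delta]]$ is prime if $\sigma$ has infinite inner order [JW2, Theorem C]. For finite inner order, it is prime if $t$ is a unit of the valuation ring and the graded valuation ring is finite over its centre, and in some further cases [JW3, Theorems A and B]. The case where $t$ has negative value is left open there.
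* $R[[x;\sigma,\delta]]$ is prime if $R$ is a positively filtered prime $\mathbb F_p$-algebra, $t$ is a unit, $\sigma-1$ and $\delta$ have positive degree, and $\operatorname{gr}R$ is noetherian and finite over a central graded subring with a non-nilpotent element of positive degree [JW3, Theorem C].
* In characteristic $0$, semiprimeness is proved in certain cases in [JW1] and [JW2]. Primeness for $\delta=\sigma-1$ is anticipated in [JW1].

For Iwasawa algebras, [JW3, Theorem D] extends [A, Theorem 8.6]. It says that $G$-prime ideals of $kH$ generate prime ideals of $kG$ when $k$ is a field of characteristic $p$, $G$ is $p$-valuable, and $G/H$ is torsion-free and completely solvable. For $H=1$, Ardakov and Brown [AB] proved that $\mathbb F_pG$ is prime exactly when $G$ has no nontrivial finite normal subgroup.

### 1.3 New results

**Theorem A.** *Assume setting (I) or (II).*

1. *$S$ is $\sigma$-prime if and only if $R$ is $(\sigma,\delta)$-prime. In that case $S$ is semiprime.*
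2. *If $R$ is $\sigma$-prime and (1) holds for some $t\in R$, then $S$ is prime.*
3. *If $R$ is a domain, then $S$ is prime.*

Part 1 answers Letzter's question and proves the semiprime form of [JW3, Conjecture 1.1]. Part 2 contains the primeness assertions of [JW3, Theorems A, B and C]. It needs no assumption on the characteristic, the inner order of $\sigma$, the value or invertibility of $t$, or finiteness over the centre. We do not address the simplicity criterion in [JW3].

**Theorem B.** *Let $p$ be any prime.*

1. *There are standard filtered artinian $\mathbb Z_p$-algebras $Q$, both of characteristic $p$ and of characteristic $0$, with commuting quasi-compatible pairs $(\sigma,\delta)$, such that $\delta$ is inner and $Q^+[[x;\sigma,\delta]]$ is a direct product of $p$ nonzero rings.*
2. *There is a prime noetherian complete local ring $(R,\mathfrak n)$ with $\operatorname{gr}_{\mathfrak n}R$ commutative noetherian, and a commuting pair $(\sigma,\delta)$ with $(\sigma-1)(R)+\delta(R)\subseteq\mathfrak n^2$, such that $R[[x;\sigma,\delta]]$ is not prime.*

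So the prime form of [JW3, Conjecture 1.1] and the conjecture of [JW1] are both false. In particular, the condition $\sigma(t)=t$ in Theorem A(2) cannot be weakened to $\sigma\delta=\delta\sigma$.

Now let $k$ be a commutative complete noetherian local ring of residue characteristic $p$, for example $\mathbb Z_p$ or any field of characteristic $p$. Write $kG$ for the completed group algebra.

**Theorem C.** *Let $G$ be a compact $p$-adic analytic group and $H$ a closed normal subgroup. The following are equivalent.*

1. *For every $G$-prime ideal $I$ of $kH$, the ideal $I\,kG$ is prime.*
2. *$G/H$ has no nontrivial finite normal subgroup.*

This removes the solvability, $p$-valuability and characteristic hypotheses from [JW3, Theorem D].

## 2. Proof of Theorem A

The idea is to substitute $x\mapsto x+z$, where $zr=\sigma(r)z$, and compare lowest terms in $z$ modulo a suitable prime. This is modelled on the classical argument that the largest ideal inside a prime that is stable under a higher derivation is again prime. See [Y] for a Hopf-algebraic version of that argument.

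### 2.1 An axiomatic statement

Let $T$ be a ring containing $R[x;\sigma,\delta]$, with a complete filtration $w$ and an automorphism $\sigma$ extending the given one. Assume:

* **(T1)** $w\circ\sigma=w$, and $T$ has the ascending chain condition on closed ideals.
* **(T2)** $w(x)\ge1$, and every element of $T$ is a sum $\sum r_nx^n$ with $r_n\in R$ and $w(r_n)+n\to\infty$.

For $l\ge0$, let $T_l$ be the completion of $T[\lambda_1,\dots,\lambda_l]$. The variables $\lambda_i$ are central and fixed by $\sigma$, and the value of a polynomial is the minimum value of its coefficients. Let $E_l$ be the completion of $T_l[z;\sigma]$ for the filtration $w(\sum t_jz^j)=\min(w(t_j)+j)$.

A *deformation* is a ring homomorphism of degree $\ge0$
$$\rho:T\to E_l,\qquad \rho(f)=\sum_{j\ge0}\rho_j(f)z^j,$$
for some $l$, such that $\rho|_R=\mathrm{id}$ and $\rho_0(f)=f$. By (T2) it is determined by $\zeta=\rho(x)-x$. This element satisfies
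$$\zeta\in E_lz,\qquad w(\zeta)\ge1,\qquad \zeta r=\sigma(r)\zeta\quad(r\in R). \tag{2}$$
Our last assumption is the converse:

* **(T3)** Every $\zeta$ satisfying (2) comes from a deformation.

**Lemma 2.1.** *Every closed $\sigma$-prime ideal $P$ of $T$ is the intersection of a finite $\sigma$-orbit of closed primes minimal over $P$.*

*Proof.* Every proper closed ideal $K$ contains a finite product of closed primes containing $K$. Indeed, a maximal counterexample is not prime, so it contains $IJ$ for some ideals $I,J\supsetneq K$. We may replace $I$ and $J$ by their closures, and maximality gives a contradiction.

Hence the primes minimal over $P$ are closed and finite in number, and some product of them lies in $P$. They are permuted by $\sigma$. Replace each factor by the intersection of its orbit, and use $\sigma$-primeness. ∎

**Proposition 2.2.** *If (T1)–(T3) hold and $R$ is $(\sigma,\delta)$-prime, then $T$ is $\sigma$-prime.*

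*Proof.* **Step 1: choice of a prime.** As in Letzter's lying-over argument [L], choose $P$ maximal among the closed $\sigma$-ideals with $P\cap R=0$.

Every $\sigma$-ideal of $T$ meets $R$ in a $(\sigma,\delta)$-ideal, because $\delta(r)=xr-\sigma(r)x$. Suppose $\sigma$-ideals $I,J\not\subseteq P$ had $IJ\subseteq P$. Then the closures of $I+P$ and $J+P$ would meet $R$ in nonzero $(\sigma,\delta)$-ideals with zero product. So $P$ is $\sigma$-prime. By Lemma 2.1, $P=\bigcap_i\sigma^i(\mathfrak p)$ for a closed prime $\mathfrak p$.

For a closed ideal $K$ of $T$, let $K_l\subseteq T_l$ be the ideal of series with all coefficients in $K$.

**Step 2: Taylor expansion is injective modulo $P$.** Let $\rho:T\to E_0$ be the deformation with $\zeta=z$. We claim that if $f\ne0$, then $\rho_j(f)\notin P$ for some $j$.

Write $(x+z)^n=\sum_{j\le n}c_{nj}z^j$. Then $c_{nn}=1$ and $w(c_{nj})\ge n-j$. If $f=\sum r_nx^n$ as in (T2), then
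$$\rho_j(f)=r_j+\sum_{n>j}r_nc_{nj}.$$
Put $\bar w(a)=\sup w(a+P)$. This is finite for $a\notin P$, since $P$ is closed. Some $r_n$ is nonzero, and hence lies outside $P$. Also $\bar w(r_n)+n\to\infty$. Let $j$ be the largest index at which $\bar w(r_n)+n$ attains its minimum. For $n>j$,
$$\bar w(r_nc_{nj})\ge\bar w(r_n)+n-j>\bar w(r_j).$$
Thus $\bar w(\rho_j(f))=\bar w(r_j)<\infty$, which proves the claim.

**Step 3: two operations on deformations.** Extend $\sigma$ to $E_l$ by fixing $z$. If $\rho$ is a deformation, then so is $\sigma^i\rho\sigma^{-i}$, and its components are $\sigma^i\rho_j\sigma^{-i}$.

Let $\rho',\rho''$ be deformations, corresponding to $\zeta',\zeta''$. We may assume that they have the same target $E_l$. By (T3), the element $(1-\lambda_{l+1})\zeta'+\lambda_{l+1}\zeta''$ defines a deformation. It specialises to $\rho'$ at $\lambda_{l+1}=0$ and to $\rho''$ at $\lambda_{l+1}=1$. Both specialisations send $K_{l+1}$ into $K_l$ for every closed ideal $K$.

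**Step 4: lowest terms.** Suppose $I,J$ are nonzero $\sigma$-ideals with $IJ=0$. Let $m$ be the least integer for which some deformation $\rho'$ has $\rho'_m(I)\not\subseteq P_l$. It exists by Step 2. Define $n$ and $\rho''$ in the same way for $J$.

Since $P=\bigcap\sigma^i(\mathfrak p)$ and $I,J$ are $\sigma$-stable, we can conjugate $\rho'$ and $\rho''$ by powers of $\sigma$ to arrange that
$$\rho'_m(I)\not\subseteq\mathfrak p_l,\qquad \sigma^m(\rho''_n(J))\not\subseteq\mathfrak p_l.$$
Let $\rho$ specialise to both, as in Step 3. Then there are $f\in I$ and $g\in J$ such that neither $\rho_m(f)$ nor $\sigma^m(\rho_n(g))$ lies in $\mathfrak p_{l+1}$.

For every $s\in T$ we have $\rho(f)\rho(s)\rho(g)=0$. By the minimality of $m$ and $n$, the coefficient of $z^{m+n}$ gives
$$\rho_m(f)\,\sigma^m(s)\,\sigma^m(\rho_n(g))\in P_{l+1}\subseteq\mathfrak p_{l+1}.$$
Reduce the two outer factors modulo $\mathfrak p$. Let $a,b\in T/\mathfrak p$ be their lexicographically first nonzero coefficients, as series in the $\lambda_i$. Then $a(T/\mathfrak p)b=0$, contradicting the primeness of $\mathfrak p$. ∎

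### 2.2 Verifying the axioms

We use the standard fact that a complete filtered ring with left noetherian graded ring is left noetherian, and that its left ideals are closed [LVO, Chapter II].

**Setting (I).** Define
$$w'(r)=\min_{i\in\mathbb Z,\ j\ge0}\big(e\,w(\sigma^i\delta^jr)-j\big).$$
Since $w(\sigma^i\delta^jr)\ge w(r)+B+\lfloor j/e\rfloor$, we have $ew+e(B-1)\le w'\le ew$. The Leibniz formula
$$\delta^j(rs)=\sum_h\binom jh\sigma^h\delta^{j-h}(r)\,\delta^h(s)$$
shows that $w'$ is a ring filtration. It has the same topology and the same bounded sets as $w$. It is preserved by $\sigma$, and $\delta$ has degree $\ge1$ for it.

Consequently $\sum r_nx^n\mapsto\min(w'(r_n)+n)$ is a ring filtration on $R[x;\sigma,\delta]$. Let $T$ be the completion. It contains $S$ as a dense $\sigma$-stable subring, because products in $S$ are the coefficientwise limits of products of truncations.

Axiom (T2) is clear. For (T3), condition (2) says that $x\mapsto x+\zeta$ defines a homomorphism $R[x;\sigma,\delta]\to E_l$ of degree $\ge0$. This extends to the completion.

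For (T1), let $R\langle X\rangle$ be the ring of series $\sum r_nX^n$, with $X$ central and $ew(r_n)+n\to\infty$. It is complete, with graded ring $(\operatorname{gr}_wR)[X]$, so it is left noetherian. Identify it with $T$ as a topological group via $X^n\leftrightarrow x^n$. A closed ideal of $T$ is stable under left multiplication by $R$, right multiplication by $x$, and limits. Hence
$$\text{closed ideals of }T\text{ are left ideals of }R\langle X\rangle. \tag{3}$$
This proves (T1).

**Setting (II).** Put $T=S$, and let $\mathfrak j$ be the ideal generated by $\mathfrak i$ and $x$. By [L, §3], the $\mathfrak j$-adic filtration is $\min(w(r_n)+n)$, the ring $T$ is noetherian and complete, and all its ideals are closed. So (3) holds for all ideals of $T$, with $e=1$.

The extension of $\sigma$ is not assumed to be continuous, so we change the filtration. Put $\mathfrak j_i=\sigma^i(\mathfrak j)$. Every quotient of $T$ is $\mathfrak j_i$-adically complete and separated, since this is true for $i=0$. By noetherianity,
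$$\mathfrak J:=\sum_{i\in\mathbb Z}\mathfrak j_i=\sum_{|i|\le h}\mathfrak j_i$$
for some $h$. A finite sum of nilpotent ideals is nilpotent, so the ideals $\sum_{|i|\le h}\mathfrak j_i^{n_i}$ define the $\mathfrak J$-adic topology. Taking inverse limits over one exponent at a time gives
$$\varprojlim T\Big/\sum_{|i|\le h}\mathfrak j_i^{n_i}=T.$$
So the $\mathfrak J$-adic filtration is complete and separated. We give $T$ this filtration, and (T1) and (T2) follow.

Let $\zeta$ satisfy (2). The homomorphism $R[x;\sigma,\delta]\to E_l$ with $x\mapsto x+\zeta$ has degree $\ge0$ for the $\mathfrak j$-adic filtration on its source. It therefore extends to $\rho:T\to E_l$ with $\rho_0=\mathrm{id}$. Then $\rho(\mathfrak J)\subseteq\mathfrak J+E_lz$, so $\rho$ also has degree $\ge0$ for the $\mathfrak J$-adic filtration. This proves (T3).

### 2.3 End of the proof

If two ideals of $S$ have zero product, then so do their closures, which are ideals of $T$. So primeness, $\sigma$-primeness and semiprimeness all pass from $T$ to $S$.

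(1) If $R$ is $(\sigma,\delta)$-prime, then $T$ is $\sigma$-prime by Proposition 2.2, and semiprime by Lemma 2.1. Conversely, let $I,J$ be nonzero $(\sigma,\delta)$-ideals of $R$ with $IJ=0$. Then $I\,R[x;\sigma,\delta]\,J=0$. By density, the nonzero $\sigma$-ideals $SIS$ and $SJS$ have zero product.

(2) Condition (1) implies $\sigma\delta=\delta\sigma$, so we may work in setting (I). Put $g=x-t$. Then $gr=\sigma(r)g$ for $r\in R$, and $gx=xg$. Hence $gf=\sigma(f)g$ for all $f\in T$.

By Proposition 2.2 and Lemma 2.1, $\bigcap\sigma^i(\mathfrak p)=0$ for a minimal prime $\mathfrak p$ of $T$. Since $g$ is nonzero and $\sigma$-fixed, $g\notin\mathfrak p$. Now $\sigma(\mathfrak p)Tg=g\mathfrak p\subseteq\mathfrak p$, so $\sigma(\mathfrak p)\subseteq\mathfrak p$. Equality holds by minimality. Therefore $\mathfrak p=0$.

(3) The ring $R\langle X\rangle$ is a left noetherian domain, so any two of its nonzero left ideals intersect nontrivially. By (3), the same holds for nonzero closed ideals of $T$. As $T$ is semiprime, it is prime. ∎

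## 3. Proof of Theorem B

### 3.1 The standard examples

We need a complete discrete valuation ring $D$, possibly noncommutative, with a central uniformiser $\pi$, such that $p\in\pi D$ and
$$\gamma\beta\gamma^{-1}=\beta+p\qquad\text{for some }\beta\in\pi D,\ \gamma\in D^\times.$$

In characteristic $p$, take $D=\mathbb F_p[[\pi]]$, $\beta=0$ and $\gamma=1$.

In characteristic $0$, give $\mathbb Q_p(c)$ the Gauss valuation, which is preserved by $\tau:c\mapsto c+1$. The minimum valuation of the coefficients is a valuation on $\mathbb Q_p(c)[\gamma;\tau]$, because $\mathbb F_p(c)[\gamma;\tau]$ is a domain. Extend it to the division ring of fractions, complete, and let $D$ be the valuation ring. Take $\pi=p$ and $\beta=pc$.

Put $\mathcal O=M_p(D)$ and $Q=\mathcal O[\pi^{-1}]$, with matrix units indexed by $0,\dots,p-1$. Let
$$a=\operatorname{diag}(\beta,\beta+1,\dots,\beta+p-1),\qquad u=\sum_{i=0}^{p-2}e_{i,i+1}+\gamma e_{p-1,0}\in\mathcal O^\times.$$
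Then $uau^{-1}=a+1$ and $a^p\equiv a\pmod\pi$. Define
$$\sigma(q)=uqu^{-1},\qquad \delta(q)=u(aq-qa).$$
The map $\delta$ is the inner $\sigma$-derivation defined by $t=ua$. It commutes with $\sigma$, since $\sigma(u)=u$ and $\sigma(a)=a+1$.

The maps $\sigma^{\pm1}$ and $\delta$ preserve every $\pi^n\mathcal O$. Moreover
$$\delta^p(q)=u^p\prod_{i=0}^{p-1}(\operatorname{ad}a-i)(q).$$
On $\mathcal O/\pi\mathcal O$ the product of operators equals $(\operatorname{ad}a)^p-\operatorname{ad}a=\operatorname{ad}(a^p-a)=0$. So $\delta^p$ has degree $\ge1$, and we are in setting (I).

Let $S=Q^+[[x;\sigma,\delta]]$, and let $S_0$ be the subring of series with coefficients in $\mathcal O$. It is a complete topological ring under coefficientwise convergence, and $S=S_0[\pi^{-1}]$. Put
$$Y=u^{-1}x-a.$$
For $q\in Q$ we have $Yq=qu^{-1}x+(aq-qa)-aq=qY$. Hence $Y$ also commutes with $x=u(Y+a)$, and so it is central in $S$. With $\eta=Y^p-Y$,
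$$x^p=u^p\prod_{i=0}^{p-1}(Y+a-i)\equiv u^p\eta\pmod{\pi S_0}.$$
Thus $\mathfrak a:=\pi S_0+\eta S_0=\pi S_0+S_0x^p$. Since $\eta$ is central,
$$S_0x^j\eta=S_0\eta x^j\subseteq S_0x^{j+p}+\pi S_0x^j.$$
By induction $\mathfrak a^n\subseteq\sum_{i=0}^n\pi^iS_0x^{p(n-i)}$, so the powers of $\mathfrak a$ tend to $0$.

The map from $\mathbb Z[Y]$ to the centre of $S_0$ therefore extends to the $(p,Y^p-Y)$-adic completion of $\mathbb Z[Y]$, which is $\prod_{i=0}^{p-1}\mathbb Z_p[[Y-i]]$. We obtain orthogonal central idempotents $\varepsilon_0,\dots,\varepsilon_{p-1}\in S_0$ with sum $1$, and
$$\varepsilon_i\equiv1-(Y-i)^{p-1}\pmod{\mathfrak a}.$$
The right side is a polynomial in $x$ of degree $p-1$ with unit leading coefficient, so it does not lie in $\mathfrak a$. Thus every $\varepsilon_i$ is nonzero. This proves part 1.

### 3.2 The local example

Take $D=\mathbb F_p[[\pi]]$. Then $\sigma-1$ and $\delta$ are commuting nilpotent operators on $M_p(\mathbb F_p)$, and both kill $1$. Choose a basis $m_0=1,m_1,\dots,m_{p^2-1}$ of $M_p(\mathbb F_p)$ such that both operators send $m_i$ into the span of the $m_j$ with $j<i$. For $1\le i<p^2$ put $y_i=\pi^{p^2+i}m_i$, and let
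$$R=D\oplus\bigoplus_iDy_i,\qquad \mathfrak n=\pi D\oplus\bigoplus_iDy_i.$$

We have $\pi^{2p^2-1}\mathcal O\subseteq R$, so $y_iy_j\in\pi^{2p^2+2}\mathcal O\subseteq\pi^3R$. Therefore $R$ is a subring of $\mathcal O$, finite over $D$. It is complete and local, with maximal ideal $\mathfrak n$. Its graded ring is generated over $\mathbb F_p$ by the classes of $\pi$ and the $y_i$, which commute. Also $R$ is prime, since $R[\pi^{-1}]=Q$.

By the choice of basis, $\sigma-1$ and $\delta$ send $R$ into $\pi\mathfrak n\subseteq\mathfrak n^2$. The ring $R[[x;\sigma,\delta]]$ is a subring of $S_0$ containing $\pi^{2p^2}S_0$. It therefore contains the nonzero central elements $\pi^{2p^2}\varepsilon_0$ and $\pi^{2p^2}\varepsilon_1$, whose product is zero. ∎

## 4. Proof of Theorem C

We first show that a $G$-stable prime of $kH$ stays prime on induction to sufficiently small open subgroups containing $H$. We then show that only elements close to a certain centraliser can act by inner automorphisms on the resulting quotient rings. Theorem A deals with that centraliser.

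### 4.1 Standard facts

Let $\mathfrak m$ be the maximal ideal of $k$, and put $\kappa=k/\mathfrak m$. Write ${}^gs=gsg^{-1}$, and write $Q(\cdot)$ for the Goldie quotient ring. We use the following standard facts; see [Laz] and [DDMS].

* The ring $kG$ is noetherian, and its one-sided ideals are closed. For any open normal pro-$p$ subgroup $U$, its topology is defined by the powers of the ideal generated by $\mathfrak m$ and $U-1$.
* As a left $kH$-module, $kG$ is a product of copies of $kH$. Hence $I\mapsto I\,kG$ preserves finite intersections, and $I\,kG\cap kH=I$.
* Subgroups of finite index in $G$ are open. A finitely generated powerful torsion-free pro-$p$ group is uniform.
* Let $U$ be uniform, with basis $g_1,\dots,g_d$. Then $U^{p^n}$ is uniform with basis $g_i^{p^n}$, and $[U^{p^n},U^{p^n}]\subseteq U^{p^{2n}}$. The map $\lambda\mapsto g_1^{\lambda_1}\cdots g_d^{\lambda_d}$ induces bijections $(\mathbb Z/p^m)^d\to U/U^{p^m}$. The $p^n$-th power map is injective and induces bijections $U/U^{p^m}\to U^{p^n}/U^{p^{n+m}}$.

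We also need Ardakov's filtered localisation theorem [A, §3], in the form given by Jones [J, Theorem 3.3 and §3.2]. The construction is recalled in [JW2, §4.1] and [JW3, §2.4].

**Theorem 4.1 (Ardakov, Jones).** *Let $R$ be a prime $\mathbb Z_p$-algebra with a complete filtration $w_0\ge0$. Suppose that $\operatorname{gr}R$ is noetherian and finite over a central graded subring $A$ containing a non-nilpotent element of positive degree. Then there is a minimal prime $\mathfrak q$ of $A$ with the following properties.*

* *The set $\Sigma=\{s\in R:\operatorname{gr}s\in A\setminus\mathfrak q\}$ is an Ore set, and $\Sigma^{-1}R=Q(R)$.*
* *The function $w(q)=\max\{w_0(r)-w_0(s):q=s^{-1}r,\ s\in\Sigma,\ r\in R\}$ is a filtration on $Q(R)$, whose completion $Q'$ is artinian.*
* *A simple quotient $Q=Q'/\mathfrak M$ has a standard filtration $v$ that defines the quotient topology and is non-negative on $R$.*

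### 4.2 A filtration on $kH/P$

Until §4.5, $P$ is a $G$-stable prime ideal of $kH$ and $R=kH/P$. Given a filtration $v\ge0$ on $R$, extend it to $R[[X]]=R[[X_1,\dots,X_d]]$, with central variables, by
$$v\Big(\sum r_\alpha X^\alpha\Big)=\min\big(v(r_\alpha)+|\alpha|\big).$$

**Lemma 4.2.** *There are a filtration $v\ge0$ on $R$ and a constant $C\ge0$ such that:*

* **(V1)** *The ideals $R_j=\{r:v(r)\ge j\}$ are open in $R$.*
* **(V2)** *For each $M\ge1$ there is an open subgroup of $G$ whose elements $g$ satisfy $v({}^gr-r)\ge v(r)+M$ for all $r\in R$.*
* **(V3)** *For all nonzero $a,b\in R[[X]]$ there is $r\in R$ with $v(arb)\le v(a)+v(b)+C$.*

*Proof.* Choose an open uniform subgroup $H_0$ of $H$ that is normal in $G$ and satisfies $[H_0,H_0]\subseteq H_0^{p^2}$. Let $\mathfrak j$ be the ideal of $R$ generated by $\mathfrak m$ and $H_0-1$. Let $w_0$ be the $\mathfrak j$-adic filtration, which is complete and $G$-invariant.

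For $h\in H_0$ we have $h^p-1\in(h-1)\mathfrak j$, so $h^{p^j}-1\in\mathfrak j^{j+1}$. Hence the degree-one classes of $\mathfrak m$ and $H_0-1$ generate a commutative affine $\kappa$-subalgebra $B$ of $\operatorname{gr}R$. As a $B$-module, $\operatorname{gr}R$ is generated by the image of $H/H_0$. By Noether's theorem on invariants, $\operatorname{gr}R$ is finite over the central affine subalgebra $A=B^{H/H_0}$. In particular it is noetherian.

For $j\ge1$, let $U_j$ be the open subgroup of $G$ that acts trivially on $H/H_0^{p^j}$. For $g\in U_j$, the map $r\mapsto{}^gr-r$ sends $R$ into $\mathfrak j^{j+1}$. By the product rule,
$$w_0({}^gr-r)\ge w_0(r)+j\qquad(g\in U_j,\ r\in R). \tag{4}$$

Suppose first that $\mathfrak j=0$. Then $R$ is discrete, and we take $v(r)=0$ for $r\ne0$, and $C=0$. Property (V1) is clear and (V2) follows from (4). For (V3), apply the primeness of $R$ to the lowest coefficients of $a$ and $b$ in the degree-lexicographic order.

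Now suppose $\mathfrak j\ne0$. Since $R$ is prime, $\mathfrak j$ is not nilpotent. So $A$ is infinite-dimensional and has a non-nilpotent element of positive degree. Apply Theorem 4.1. Write $\mathcal O=M_s(D)$ for the valuation ring of $(Q,v)$, and let $\pi\in D$ be a uniformiser. Let $V_j$ be the image in $Q$ of $\{q\in Q':w(q)\ge j\}$. The $V_j$ form a basis of neighbourhoods of $0$, and $\mathfrak j^j\subseteq V_j$. This gives (V1).

*Proof of (V2).* By (4), each $g\in U_j$ preserves $\Sigma$ and $w$. For $q=s^{-1}r$ we have
$${}^gq-q=({}^gs)^{-1}\big(({}^gr-r)-({}^gs-s)q\big).$$
Hence $q\mapsto{}^gq-q$ has degree $\ge j$ on $Q(R)$, and so on $Q'$. Since $Q'$ has finitely many maximal ideals, the stabiliser $U'_j$ of $\mathfrak M$ in $U_j$ is open. It acts on $Q$.

Fix $e\ge1$ with $\pi^e\mathcal O\subseteq V_0$. Choose $j$ with $V_j\subseteq\pi^{M+2e}\mathcal O$, and let $g\in U'_j$. Then
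$$v({}^gq-q)\ge v(q)+M\qquad\text{whenever }e\le v(q)<2e.$$
In particular ${}^g(\pi^e)\in(1+\pi^M\mathcal O)\pi^e$. The group $1+\pi^M\mathcal O$ is normalised by $\pi$, so ${}^g(\pi^{ei})\in(1+\pi^M\mathcal O)\pi^{ei}$ for all $i\in\mathbb Z$. Every nonzero element of $Q$ has the form $\pi^{ei}q$ with $e\le v(q)<2e$. So the inequality holds on all of $Q$.

*Proof of (V3).* The ring $Q(R)$ is dense in $Q$. Taking a common denominator, choose a regular element $c\in R$ and elements $r_{ij}\in R$ with $v(c^{-1}r_{ij}-e_{ij})>0$. Put $C=-v(c^{-1})$.

The filtration $v$ is multiplicative on $D[[X]]$, because its graded ring is a domain. Thus, for nonzero $a,b\in M_s(D[[X]])$,
$$\min_{i,j}v(ae_{ij}b)=v(a)+v(b).$$
This remains true with $c^{-1}r_{ij}$ in place of $e_{ij}$. Applying it to $ac$ and $b$ gives
$$\min_{i,j}v(ar_{ij}b)=v(ac)+v(b)\le v(a)+v(b)+C.\qquad∎$$

### 4.3 Small open subgroups

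Choose an open normal uniform subgroup $N$ of $G$ whose image $\bar N$ in $G/H$ is torsion-free, and hence uniform. Let $g_1,\dots,g_d\in N$ lift a basis of $\bar N$. For $n\ge0$ put
$$N_n=N^{p^n},\qquad G_n=HN_n,\qquad S_n=kG_n/P\,kG_n.$$

For a given $n$, write $u_i=g_i^{p^n}$ and $y_i=u_i-1$. Every element of $G_n$ is uniquely of the form $hu^\lambda=hu_1^{\lambda_1}\cdots u_d^{\lambda_d}$, with $h\in H$ and $\lambda\in\mathbb Z_p^d$. If the element lies in $N_n$, then $h\in H\cap N_n$. These coordinates give an isomorphism of topological left $R$-modules
$$\phi:S_n\to R[[X]],\qquad \sum r_\alpha y^\alpha\mapsto\sum r_\alpha X^\alpha,\qquad \phi(hu^\lambda)=h(1+X)^\lambda,$$
where $R[[X]]$ has the product topology. For $a\in S_n$ put $v(a)=v(\phi(a))$.

**Lemma 4.3.** *Fix $M\ge1$. For all large $n$, we have $v(h-1)\ge M$ for all $h\in H\cap N_n$, and*
$$v\big(\phi(ab)-\phi(a)\phi(b)\big)\ge v(a)+v(b)+M\qquad(a,b\in S_n). \tag{5}$$

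*Proof.* By (V1), (V2) and continuity, the following hold for all large $n$:

* $v({}^gr-r)\ge v(r)+M+1$ for $g\in N_n$ and $r\in R$;
* $v(h-1)\ge M+2$ for $h\in H\cap N_n$;
* $v((1+X)^\mu-1)\ge M+2$ for $\mu\in p^n\mathbb Z_p^d$.

Let $F_j=\{a\in S_n:v(a)\ge j\}$. This is an open additive subgroup. For $i<j$ we have $u_ju_i=hu^\lambda$, where $h\in H\cap N_n$ and $\lambda\equiv\mathbf e_i+\mathbf e_j\pmod{p^n}$. Here the $\mathbf e_i$ are the standard basis vectors. Therefore
$$y_jy_i-y_iy_j\in F_{2+M},\qquad y_ir-ry_i=({}^{u_i}r-r)(1+y_i)\in F_{v(r)+1+M}. \tag{6}$$

Consider words whose letters are the $y_i$, of weight $1$, and the elements $r\in R$, of weight $v(r)$. Let $F'_j$ be the closed additive span of the words of total weight at least $j$. Then $F_j\subseteq F'_j$ and $F'_iF'_j\subseteq F'_{i+j}$.

By (6), a word of weight $j$ is congruent modulo $F'_{j+M}$ to its sorted form $ry^\alpha\in F_j$. Here $r$ is the product of the $R$-letters in their original order. Hence $F'_j\subseteq F_j+F'_{j+1}$, and by iteration $F'_j\subseteq F_j+F'_l$ for all $l$.

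Now take a word of weight at least $l$. If its $R$-letters have total weight at least $j$, then moving them to the left shows that the word lies in $R_jS_n\subseteq F_j$. Otherwise it has more than $l-j$ letters $y_i$. It then lies in the $(l-j)$-th power of the ideal generated by $\mathfrak m$ and $N_n-1$. For large $l$, this power is contained in the open subgroup $F_j$.

Thus $F'_l\subseteq F_j$ for large $l$, and so $F'_j=F_j$. Sorting the word $ry^\alpha r'y^\beta$ now proves (5) for monomials. The general case follows by additivity and continuity. ∎

By induction, (5) also holds for products of more than two factors.

Let $H'$ be the preimage in $G$ of the centraliser $C_{G/H}(\bar N)$.

**Proposition 4.4.** *Let $W$ be an open subgroup of $G$ containing $H'$. For all large $n$:*

1. *$S_n$ is prime.*
2. *Every $g\in G$ that acts on $Q(S_n)$ by an inner automorphism lies in $W$.*

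*Proof.* Let $\Gamma_m$ be the kernel of the action of $G$ on $\bar N/\bar N^{p^m}$. These closed subgroups decrease to $H'$. By compactness, $\Gamma_m\subseteq W$ for some $m$. Fix $M>p^m+3C$, and let $n$ be large enough for Lemma 4.3.

Since $M>C$, (V3) and (5) show that
$$\text{for nonzero }a,b\in S_n\text{ there is }r\in R\text{ with }v(arb)\le v(a)+v(b)+C. \tag{7}$$
In particular, $S_n$ is prime.

Suppose that $g\notin\Gamma_m$, and that ${}^gs=\omega s\omega^{-1}$ for all $s\in S_n$, where $\omega$ is a unit of $Q(S_n)$. Choose regular elements $a,b\in S_n$ such that $a'=a\omega$ and $b'=\omega b$ lie in $S_n$. Then
$$a'sb=a\,({}^gs)\,b'\qquad(s\in S_n). \tag{8}$$

Put $\nu=v(a)+v(b')$. For $s\in R$, the right side of (8) has value at least $\nu$. Applying (7) to $a'$ and $b$ therefore gives
$$v(a')+v(b)\ge\nu-C.$$
By (7) again, choose $r\in R$ such that $\xi=arb'$ has $v(\xi)\le\nu+C$. Put $r'=g^{-1}rg\in R$. Then $\xi=a'r'b$ by (8).

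Since $g\notin\Gamma_m$, it moves the image of some $g_i$ in $\bar N/\bar N^{p^m}$. It therefore moves the image of $u_i$ in $\bar N^{p^n}/\bar N^{p^{n+m}}$. So
$${}^gu_i=hu^\lambda,\qquad h\in H\cap N_n,\qquad \lambda\not\equiv\mathbf e_i\pmod{p^m}.$$

Take $s=u_ir'$ in (8) and apply $\phi$. Work modulo terms of value at least $\nu-C+M$. By Lemma 4.3, the left side becomes $(1+X_i)\phi(\xi)$ and the right side becomes $(1+X)^\lambda\phi(\xi)$. So the central series $f=(1+X)^\lambda-(1+X_i)$ satisfies
$$v(f\phi(\xi))\ge\nu-C+M. \tag{9}$$

On the other hand, some coordinate of $\lambda-\mathbf e_i$ has $p$-adic valuation less than $m$. Hence $f=(1+X_i)\big((1+X)^{\lambda-\mathbf e_i}-1\big)$ has a coefficient in $\mathbb Z_p^\times$ in some degree at most $p^m$. Thus $v(f)\le p^m$. By (V3) and the centrality of $f$, there is $r''\in R$ with
$$v(f\phi(\xi))\le v(fr''\phi(\xi))\le p^m+(\nu+C)+C.$$
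Together with (9), this gives $M\le p^m+3C$, a contradiction. ∎

### 4.4 Invariant primes

**Lemma 4.5.** *If $G/H\cong\mathbb Z_p^c$, then $P\,kG$ is prime.*

*Proof.* By induction along a chain of normal subgroups with factors $\mathbb Z_p$, we may assume $c=1$. Lift a generator of $G/H$ to an element $g$ of a Sylow pro-$p$ subgroup of $G$. Put $x=g-1$, let $\sigma$ be conjugation by $g$, and let $\delta=\sigma-1$.

The filtration $w_0$ from the proof of Lemma 4.2 has noetherian graded ring and is preserved by $\sigma$. We have $\delta^{p^j}\equiv\sigma^{p^j}-1\pmod p$, so (4) shows that $\delta^{p^j}$ has positive degree for large $j$. Thus we are in setting (I), and $kG/P\,kG=R[[x;\sigma,\delta]]$. Apply Theorem A(2) with $t=-1$. ∎

Now assume that $L=G/H$ has no nontrivial finite normal subgroup. Put $Z=H'/H=C_L(\bar N)$, a closed normal subgroup of $L$.

The subgroup $Z\cap\bar N$ is central of finite index in $Z$. By Schur's theorem, $[Z,Z]$ is finite, and so it is trivial. The torsion subgroup of $Z$ is then finite and normal in $L$, so it too is trivial. Hence $Z\cong\mathbb Z_p^c$ for some $c\ge0$.

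**Proposition 4.6.** *Under this assumption, $P\,kG$ is prime.*

*Proof.* By Lemma 4.5, $P'=P\,kH'$ is a $G$-stable prime of $kH'$. Apply Proposition 4.4(1) to the pair $(H',P')$. We obtain an open normal subgroup $W\supseteq H'$ such that $S_W=kW/P\,kW$ is prime.

Next apply Proposition 4.4 to the pair $(H,P)$ and this $W$, taking $n$ so large that $G_n\subseteq W$. The ring $S=kG/P\,kG$ is a crossed product $S_n*(G/G_n)$. The regular elements of $S_n$ form an Ore set of regular elements in $S$, and the localisation is $\tilde S=Q(S_n)*(G/G_n)$ [P, Lemma 37.7].

Let $J$ be a nonzero ideal of $S$. Since $\tilde S$ is noetherian, $\tilde SJ$ is a two-sided ideal [MR, 2.1.16]. We use the standard minimal-support argument for crossed products [P]. Choose a nonzero element $\sum q_gg\in\tilde SJ$ with support of minimal size, where $g$ runs over coset representatives of $G_n$. Since $Q(S_n)$ is simple, we may arrange that $q_1=1$.

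By minimality, this element commutes with $Q(S_n)$. So $qq_g=q_g\,{}^gq$ for all $q\in Q(S_n)$. Each nonzero $q_g$ is therefore a normal element of a simple ring, hence a unit, and the corresponding $g$ acts by an inner automorphism. By Proposition 4.4(2), the support lies in $W$. Clearing denominators gives $J\cap S_W\ne0$.

So every nonzero ideal of $S$ meets the prime subring $S_W$ nontrivially. Hence $S$ is prime. ∎

### 4.5 End of the proof

**(2) implies (1).** First, no open subgroup of $L$ has a nontrivial finite normal subgroup. Such a finite subgroup would centralise some $\bar N^{p^n}$. By uniqueness of roots it would centralise $\bar N$, and so it would lie in the torsion-free group $Z$. Thus Proposition 4.6 applies to every open subgroup of $G$ containing $H$.

Let $I$ be a $G$-prime ideal of $kH$. Since $kH$ is noetherian, $I=P_1\cap\dots\cap P_r$, where the $P_i$ are the primes minimal over $I$, and they form one $G$-orbit. Let $G'$ be the stabiliser of $P_1$, and let $K$ be its normal core. Both are open and contain $H$. By Proposition 4.6, the ideals $P_i\,kK$ and $P_1\,kG'$ are prime.

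The ideals $P_i\,kK$ are pairwise incomparable, and their intersection is $I\,kK$. Hence
$$Q(kK/I\,kK)=\prod_iQ_i,\qquad Q_i=Q(kK/P_i\,kK).$$
The group $G$ permutes the corresponding central idempotents $\varepsilon_i$ transitively.

As above, $\tilde S=(\prod_iQ_i)*(G/K)$ is the artinian quotient ring of $kG/I\,kG$. Transitivity gives $\tilde S\varepsilon_1\tilde S=\tilde S$. The corner $\varepsilon_1\tilde S\varepsilon_1=Q_1*(G'/K)$ is the quotient ring of the prime ring $kG'/P_1\,kG'$, so it is simple. By Morita equivalence, $\tilde S$ is simple. By Goldie's theorem, $kG/I\,kG$ is prime.

**(1) implies (2).** Let $I$ be the kernel of the augmentation $kH\to\kappa$. It is a $G$-stable prime, and $kG/I\,kG=\kappa L$. Suppose $F\ne1$ is a finite normal subgroup of $L$. Then $\sum_{f\in F}f$ is a nonzero central element of $\kappa L$ that annihilates $f-1$ for every $f\in F$. So $\kappa L$ is not prime. ∎
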